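\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gn}[1]{\|#1\|_{\rm gr}}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}

\begin{document}
\title{All Unitary Time Evolutions in Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once the lapse is fixed, a homogeneous universe obeys a Schr\"odinger equation in proper time. The unitary evolutions allowed by this equation have been classified only in models that reduce to ordinary differential equations. We classify them whenever the matter and anisotropy obey an operator form of the dominant energy condition. This covers every diagonal Bianchi class A universe, including the Mixmaster, with any number of scalar fields and any smooth potential bounded below. The evolution always exists and is never unique. It needs no boundary condition at infinite volume, and its boundary values at the big bang are exactly the solutions of the Wheeler-DeWitt equation. For every boundary condition and every state, the expected volume stays above a positive constant for all time. With a positive vacuum energy, every state contracts from infinite volume and returns to it, and the mass of the dust predicted by the unconstrained theory has purely absolutely continuous spectrum filling the real line.
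\end{abstract}

\section{Introduction}

In General Relativity the universe typically begins a finite proper time in the past. In Quantum Mechanics time evolution is unitary, so it can neither begin nor end. A theory in which the universe obeys a Schr\"odinger equation in proper time has to reconcile these two facts before it can make predictions.

Burns, Kaplan, Melia and Rajendran \cite{BKMR} proposed such a theory for a flat, isotropic universe with one scalar field. They fix the lapse in the path integral and do not integrate over it. The Hamiltonian constraint is then absent, and its violation acts as pressureless dust of either sign. The proposal was later extended to inhomogeneous metrics and applied to cosmology \cite{KMR,DelGrosso}. It is related to dust clocks \cite{BrownKuchar} and to older ideas of Fock and Stueckelberg, and whether quantization forces it is disputed \cite{Casadio,Golovnev}. We take it as the definition of a model. Ref.~\cite{BKMR} concluded that this model is unambiguous, but the argument is formal. The Hamiltonian is specified through coherent state expectation values, and Ref.~\cite{KMR} notes that for the simplest coherent states this leaves the matter kinetic term ill-defined. Neither paper shows that a unitary evolution exists.

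That question is understood in solvable models, where a reflecting boundary condition at zero volume makes wave packets bounce \cite{GotayDemaret,Maeda,GrybThebault,GielenMP}. Recent examples with various clocks are found in \cite{Gielen26,Matsui,Alexander}. Gotay and Demaret conjectured that unitary evolution removes the singularity whenever the clock would reach it in finite time \cite{GotayDemaret,Essay,Thebault}. To our knowledge, every exact treatment relies on a reduction to ordinary differential equations. A generic scalar potential or the curvature of the Mixmaster universe prevents this reduction, and bounces have then been obtained with a repulsive quantum potential and approximations \cite{Bergeron}. General theory does not fill the gap. The Hamiltonian is a wave operator, unbounded in both directions. Self-adjointness theorems for such operators assume special asymptotics \cite{DS,Vasy}, and essential self-adjointness can fail even on a complete, globally hyperbolic manifold \cite{Kaminski}.

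In this paper we solve the problem without separating variables, for a class of models defined by an energy condition. We prove three results. First, the unitary evolutions are in one-to-one correspondence with the unitary operators on the Hilbert space of matter and anisotropy. The operator specifies how the big bang reflects solutions of the Wheeler-DeWitt equation. Second, all of these evolutions avoid zero volume, with a bound that is uniform in time and in the boundary condition. This is a quantitative form of the Gotay-Demaret conjecture for the volume in proper time. Third, when the vacuum energy is positive every state bounces, and no boundary condition can exclude any value of the dust mass.

We describe extensions by boundary values, a standard method \cite{Gorbachuk} that was applied to abstract hyperbolic equations in \cite{Vainerman}. The behavior of Wheeler-DeWitt solutions near the singularity was used for a different purpose in \cite{HiguchiWald}. Our contribution is the control of zero and infinite volume when the matter Hamiltonians at different volumes are unbounded and do not commute.

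Section \ref{sec:quantization} defines the models. Section \ref{sec:adiabatic} derives an adiabatic invariant, which section \ref{sec:ends} applies to small and large universes. We construct the Hamiltonians in section \ref{sec:Hamiltonian} and study their dynamics in section \ref{sec:evolution}. Section \ref{sec:examples} treats explicit models and their classical limit, and section \ref{sec:conclusions} concludes.

\section{Quantization}
\label{sec:quantization}

Let $a=e^{\alpha}$ be the mean scale factor and $v=e^{3\alpha}$ the volume. Let $q\in\mathbb{R}^n$ collect the anisotropies and scalar fields. After constant rescalings, the Hamiltonian at unit lapse is
\begin{equation}
H_{\rm cl}=v^{-1}\left(-p_\alpha^2+p_q^2+e^{4\alpha}U(q)+e^{6\alpha}V(q)\right),
\label{classical}
\end{equation}
where $U$ comes from the spatial curvature and $V$ is the scalar potential. The overall sign is opposite to that in \cite{BKMR}. Since $\dot\alpha=-2p_\alpha/v$, the conservation of $M=-H_{\rm cl}$ is the Friedmann equation with an extra energy density $M/v$. Thus $M$ is the mass of the dust.

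Let $\h\neq 0$ be the separable Hilbert space of all degrees of freedom other than $\alpha$. We study
\begin{equation}
H=v^{-1}P,\qquad P=\partial_\alpha^2+L(\alpha),\qquad L=L_0(\alpha)-b(\alpha)-\kappa^2,
\qquad\text{on }\HH=L^2(\mathbb{R},v\,d\alpha;\h).
\label{H}
\end{equation}
Primes denote $\alpha$ derivatives. Norms and inner products without a subscript are those of $\h$, and $C$ is a constant that may change from line to line.

The number $\kappa$ describes the operator ordering. On $L^2(da)$, with $\Pi_a=-i\partial_a$, the operator
\[
\tfrac12(1-\kappa^2)\left(a^{-1}\Pi_a^2+\Pi_a^2a^{-1}\right)+\kappa^2\,\Pi_aa^{-1}\Pi_a
\]
becomes $-v^{-1}(\partial_\alpha^2-\kappa^2)$ when the wave function is divided by $a$. We allow $0\le\kappa<3/2$, which includes both displayed orderings and the Weyl ordering. These replace the coherent state prescription of \cite{BKMR}.

We make the following assumptions throughout. The operators $L_0(\alpha)\ge0$ are self-adjoint with a common form domain $\h_1$, and are $C^2$ in $\alpha$ as maps from $\h_1$ to its dual. The function $b$ is real and $C^2$. For some constant $c$, in the sense of quadratic forms,
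\begin{equation}
0\le L_0'\le 6L_0,\qquad \pm L_0''\le cL_0,\qquad |b|+|b'|+|b''|\le c\,(v+v^2).
\label{DEC}
\end{equation}
The energy density $\rho=L_0/v^2$ and pressure $\mathsf{p}=-\partial_v(v\rho)$ satisfy $L_0'=3v^2(\rho-\mathsf{p})$. The first condition is therefore the dominant energy condition $-\rho\le \mathsf{p}\le\rho$. The term $b$ leaves room for positive spatial curvature and negative vacuum energy. We verify \eqref{DEC} for the models \eqref{classical} in section \ref{sec:examples}.

Although states need not obey the Wheeler-DeWitt equation $P\psi=0$, we will need its solutions. Put $\omega=(L_0(0)+1)^{1/2}$ and let $\h_s$, $|s|\le1$, be the space with norm $\|\omega^sx\|$. By the L\"owner-Heinz inequality, replacing $\omega^2$ by another positive, boundedly invertible operator with form domain $\h_1$ gives equivalent norms. The Cauchy data $\vec\psi=(\psi,\psi')$ will lie in one of the spaces
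\[
\K_+=\h_1\oplus\h_0\ \subset\ \K=\h_{1/2}\oplus\h_{-1/2}\ \subset\ \K_-=\h_0\oplus\h_{-1}.
\]
The Klein-Gordon form $\sigma(y,z)=\ip{y_0}{z_1}-\ip{y_1}{z_0}$ identifies $\K_-$ with the dual of $\K_+$, and $\K$ with its own dual.

For data in $\K_+$ and $f\in L^2_{\rm loc}(\mathbb{R};\h)$, the equation $P\psi=f$ has exactly one solution with $\vec\psi$ locally bounded in $\K_+$. This $\vec\psi$ is continuous in $\alpha$ and depends continuously on the data and on $f$ \cite[Ch.~3, \S8]{LM}. We call such solutions \emph{regular}. They obey Green's formula
\begin{equation}
\int_{\alpha_1}^{\alpha_2}\big(\ip{\varphi}{P\psi}-\ip{P\varphi}{\psi}\big)\,d\alpha=\sigma(\vec\varphi,\vec\psi)\Big|_{\alpha_1}^{\alpha_2}.
\label{Green}
\end{equation}
The propagator $\UU(\alpha,\beta)$ of $P\psi=0$ therefore preserves $\sigma$. It extends to $\K_-$ by duality and to $\K$ by interpolation, and is locally bounded and strongly continuous on all three spaces. We write $s_y$ for the solution of $P\psi=0$ with data $y$ at $\alpha=0$.

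For data in $\K_-$, Duhamel's formula defines the \emph{weak} solutions of $P\psi=f$. Equivalently, these are the locally uniform limits in $\K_-$ of regular $\psi_j$ with $P\psi_j\to f$ in $L^2_{\rm loc}$. If the data of a weak solution lie in $\K$ at one value of $\alpha$, they do so at all values. By density, \eqref{Green} holds for one regular and one weak solution, and for two weak solutions with data in $\K$. All of this also applies to the other semibounded families with form domain $\h_1$ that replace $L$ below.

On which states does $H$ act? Let $\mathcal{D}_0$ consist of the regular solutions with compact support in $\alpha$. It contains every $s_y$, $y\in\K_+$, multiplied by a test function, so it is dense in $\HH$. By \eqref{Green}, $H$ is symmetric on $\mathcal{D}_0$. Let $H_{\min}$ be its closure and $H_{\max}$ its adjoint, with graph norm $\gn{\psi}^2=\|\psi\|_\HH^2+\|H_{\max}\psi\|_\HH^2$. By Stone's theorem, the unitary groups compatible with \eqref{H} are generated by the self-adjoint extensions of $H_{\min}$.

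The domain $D(H_{\max})$ consists of the weak solutions $\psi\in\HH$ with $v^{-1}P\psi\in\HH$. Such $\psi$ belong to the domain by \eqref{Green}. Conversely, take $\psi\in D(H_{\max})$ and subtract the regular solution with source $vH_{\max}\psi$ and zero data at $\alpha=0$. The remainder $r$ satisfies $\int\ip{P\varphi}{r}\,d\alpha=0$ for all $\varphi\in\mathcal{D}_0$. Fix a smooth step $\theta_0$, equal to $1$ for $\alpha\le0$ and to $0$ for $\alpha\ge1$. The functional $y\mapsto\int\ip{P(\theta_0s_y)}{r}\,d\alpha$ is bounded on $\K_+$, so it equals $\sigma(y,z)$ for some $z\in\K_-$ of norm at most $C\gn{\psi}$. Given $g\in L^2$ of compact support, let $\varphi$ solve $P\varphi=g$ and vanish at large $\alpha$. At very negative $\alpha$ it equals some $s_y$, so $\varphi-\theta_0s_y\in\mathcal{D}_0$. Hence
\[
\int\ip{g}{r}\,d\alpha=\sigma(y,z)=\int\ip{g}{s_z}\,d\alpha,
\]
where the last step is \eqref{Green}. Thus $r=s_z$, as required. The argument also shows that $\psi\mapsto\vec\psi(\alpha)$ is bounded from $D(H_{\max})$ to $\K_-$.

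\section{The Adiabatic Invariant}
\label{sec:adiabatic}

An oscillator with slowly varying frequency $\Omega$ nearly conserves $\Omega|u|^2+\Omega^{-1}|u'|^2$. We need a version of this fact in which $\Omega$ is an operator that does not commute with its derivative. We derive it for bounded operators, with constants that do not depend on the bound.

Let $K(\alpha)\ge0$ be a norm $C^2$ family of bounded operators with
\begin{equation}
\pm K'\le cK,\qquad \pm K''\le cK.
\label{slow}
\end{equation}
Let $m\geq0$ be a constant such that $\Omega=(K+m^2)^{1/2}\ge1$. Put $\tau=K^{1/2}\Omega^{-1}$ and $\nu=\|\Omega^{-1}\|$. Define the self-adjoint operator $Z$ and the operator $R$ by
\[
\Omega Z+Z\Omega=2\Omega',\qquad R=Z'-Z\Omega^{-1}\Omega'.
\]
Consider the system $u'=p+g_0$, $p'=-\Omega^2u+g_1$. Write $w=\Omega^{-1}p$ and
\[
\N_\Omega(u,p)=\|\Omega^{1/2}u\|^2+\|\Omega^{-1/2}p\|^2,\qquad \widetilde\N=\N_\Omega+\re\ip{u}{Zw}.
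\]
Direct differentiation gives
\begin{align*}
\N_\Omega'&=\ip{u}{\Omega'u}-\ip{w}{\Omega'w}+2\re\ip{g_0}{\Omega u}+2\re\ip{w}{g_1},\\
(\re\ip{u}{Zw})'&=\ip{w}{\Omega'w}-\ip{u}{\Omega'u}+\re\ip{u}{Rw}+\re\ip{g_0}{Zw}+\re\ip{\Omega^{-1}Zu}{g_1}.
\end{align*}
The terms with $\Omega'$ cancel in the sum, leaving
\begin{equation}
\widetilde\N'=\re\ip{u}{Rw}+\re\ip{g_0}{2\Omega u+Zw}+\re\ip{2w+\Omega^{-1}Zu}{g_1}.
\label{identity}
\end{equation}

The corrections are small when $\nu$ is small. With $Q=\|\Omega^{1/2}\tau u\|^2+\|\Omega^{1/2}w\|^2$ and $C$ depending only on $c$, we claim that
\begin{equation}
\|Zu\|\le C\|\tau u\|,\qquad |\ip{u}{Zw}|\le C\nu Q,\qquad |\ip{u}{Rw}|\le C\nu^{1/2}Q,\qquad \|\Omega^{-1}\Omega'\Omega^{-1}\|\le C\nu.
\label{small}
\end{equation}

To see this, note that $S(X)=\int_0^\infty e^{-t\Omega}Xe^{-t\Omega}dt$ is the unique solution of $\Omega S+S\Omega=X$. The spectral theorem gives $\int_0^\infty t^{2j-1}\|\Omega^je^{-t\Omega}x\|^2dt=C_j\|x\|^2$ for $j>0$. The Cauchy-Schwarz inequality then yields
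\begin{equation}
\|\Omega^jS(X)\Omega^k\|\le C\|X\|
\label{Sylvester}
\end{equation}
for $j,k>0$ with $j+k=1$. Because $\Omega\ge1$, this extends to all $j,k\in[0,1)$ with $j+k\le1$.

Write $X\in\OO(j,k)$ if $X=\tau\Omega^jB\Omega^k\tau$ with $\|B\|\le C$. These classes grow with $j$ and $k$, and $\OO(j,k)\,\OO(-k,l)\subset\OO(j,l)$. The map $S$ lowers the two indices by any pair allowed in \eqref{Sylvester}. By \eqref{slow}, $K'$ and $K''$ lie in $\OO(1,1)$. Hence $\Omega'=S(K')$ lies in $\OO(\frac12,\frac12)$, in $\OO(\frac14,\frac34)$ and in $\OO(1,\frac14)$. It follows that $Z=2S(\Omega')$ lies in $\OO(0,0)$ and in $\OO(-\frac12,\frac12)$. Therefore $\Omega'Z$ and its adjoint lie in $\OO(\frac12,\frac12)$, and $Z\Omega^{-1}\Omega'\in\OO(0,\frac14)$.

Next write $K'=\tau\Omega B\Omega\tau$ and use $\Omega S(B)=B-S(B)\Omega$. This gives
\[
\Omega'=\tau\left(B\Omega^{-1/4}-S(B)\Omega^{3/4}\right)\Omega^{5/4}\tau\in\OO(0,\tfrac54).
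\]
Taking the adjoint and multiplying, we find $(\Omega')^2\in\OO(\frac54,\frac54)$. Consequently
\[
\Omega''=S\big(K''-2(\Omega')^2\big)\in\OO(\tfrac34,\tfrac34),\qquad
Z'=S\big(2\Omega''-\Omega'Z-Z\Omega'\big)\in\OO(\tfrac14,\tfrac14).
\]
We now have $Z\in\OO(0,0)$, $R\in\OO(\frac14,\frac14)$ and $\Omega'\in\OO(\frac12,\frac12)$, which proves \eqref{small}.

We reach an unbounded family $K$ through bounded functions $K_\epsilon$ of $K$ that increase to $K$ as $\epsilon\to0$ and obey \eqref{slow} uniformly. Suppose $u_\epsilon''+K_\epsilon u_\epsilon=f_\epsilon$, with fixed data in $\K_+$ and $f_\epsilon$ bounded in $L^2_{\rm loc}$. By Gr\"onwall's inequality, $\|u_\epsilon'\|^2+\ip{u_\epsilon}{(K_\epsilon+1)u_\epsilon}$ is locally bounded, uniformly in $\epsilon$. This remains true if $f_\epsilon$ also contains a fixed multiple of $u_\epsilon$. Along a subsequence, $u_\epsilon(\alpha)$ converges weakly for each $\alpha$, while $u_\epsilon'$, $K_\epsilon^{1/2}u_\epsilon$ and $f_\epsilon$ converge weakly in $L^2_{\rm loc}$. Since $K_\epsilon^{1/2}x\to K^{1/2}x$ for $x\in\h_1$, the limit is the regular solution of $u''+Ku=f$ with the same data. Upper bounds on norms survive weak limits. We refer to this argument as removing the cutoff.

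\section{Small and Large Universes}
\label{sec:ends}

We begin near the big bang, where the decisive assumption is $L_0'\ge0$.

\begin{claim}{Estimate A}
Fix $\alpha_0$, an exponent $\eta\in(\kappa,3/2)$ and a bounded set of complex numbers $z$. Every weak solution of $(P-zv)u=f$ with data in $\K$ obeys
\begin{equation}
\|u(\alpha)\|\le Ce^{\eta(\alpha_0-\alpha)}\Big(\|\vec u(\alpha_0)\|_\K+\int_\alpha^{\alpha_0}\|f\|\,d\beta\Big)\qquad(\alpha\le\alpha_0).
\label{A}
\end{equation}
\end{claim}

First take $b=z=0$ and data in $\K_+$. Replace $L_0$ by $K=L_0T$, where $T=(1+\epsilon L_0)^{-1}$. Then $K'=TL_0'T$ and $K''=TL_0''T-2\epsilon TL_0'TL_0'T$. So $K'\ge0$, and \eqref{slow} holds with the constant $c+72$. In particular $\Omega'=S(K')\ge0$.

Apply section \ref{sec:adiabatic} with $m\ge2$, $g_0=0$ and $g_1=(m^2+\kappa^2)u+f$. Choose $\eta_1\in(\kappa,\eta)$ and define
\[
\F_0=Q+\eta_1^2\|\Omega^{-1/2}u\|^2,\qquad
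\F=\F_0+\re\ip{u}{Zw}=\widetilde\N-(m^2-\eta_1^2)\ip{u}{\Omega^{-1}u}.
\]
Using \eqref{identity} and $Z\Omega^{-1}+\Omega^{-1}Z=2\Omega^{-1}\Omega'\Omega^{-1}$, we get
\begin{align*}
\F'={}&\re\ip{u}{Rw}+2(\kappa^2+\eta_1^2)\re\ip{w}{u}\\
&+(2m^2+\kappa^2-\eta_1^2)\ip{u}{\Omega^{-1}\Omega'\Omega^{-1}u}+\re\ip{2w+\Omega^{-1}Zu}{f}.
\end{align*}
The third term is non-negative. The other three are bounded in absolute value by $Cm^{-1/2}\F_0$, $2\eta_1\F_0$ and $C\F_0^{1/2}\|f\|$. Also $|\F-\F_0|\le C\F_0/m$. These constants do not depend on $m$ or $\epsilon$, so we can fix $m$ large enough that $\F\ge\F_0/2$ and
\[
\F'\ge-2\eta\F-C\F^{1/2}\|f\|.
\]
Integrate backwards from $\alpha_0$, use $\F_0\ge\eta_1^2\|u\|^2/m$, and remove the cutoff. This gives \eqref{A}, and density extends it to data in $\K$. For general $b$ and $z$, add $(b+zv)u$ to the source. Its norm is at most $Cv\|u\|$ and $ve^{-\eta\alpha}$ is integrable at $-\infty$, so Gr\"onwall's inequality completes the proof.

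Since $\eta<3/2$, every Wheeler-DeWitt solution with data in $\K$ is normalizable near the big bang. Large volumes are harder. The matter energy is unbounded, so the expansion can be arbitrarily fast, and we must show that no probability reaches infinite volume in finite time. Here the decisive assumption is $L_0'\le6L_0$.

\begin{claim}{Estimate B}
Let $K(\alpha)$, $\alpha\ge\alpha_*$, be a $C^2$ family with form domain $\h_1$ that obeys \eqref{slow} and
\begin{equation}
K\ge v^2/c,\qquad K'\le6K+cv^2.
\label{NEC}
\end{equation}
There are $\alpha_1$ and $C$, depending only on $c$ and $\alpha_*$, such that every weak solution of $\psi''+K\psi=g$ obeys
\begin{equation}
\N_{\sqrt K}\big(\vec\psi(\alpha_0)\big)\le C\int_{\alpha_0}^\infty\Big(\mu v\|\psi\|^2+\frac{\|g\|^2}{\mu v}\Big)d\alpha\qquad(\alpha_0\ge\alpha_1,\ 0<\mu\le1).
\label{B}
\end{equation}
\end{claim}

We prove this by testing $\psi$ against waves that are damped at a rate of order $\mu$ in proper time. For each $y\in\K_+$ we will construct a regular solution of $u''+Ku=f$ with $\vec u(\alpha_0)=y$ and
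\begin{equation}
\int_{\alpha_0}^\infty\Big(\mu v\|u\|^2+\frac{\|f\|^2}{\mu v}\Big)d\alpha\le C\N_{\sqrt K}(y),\qquad
\sup_{\alpha\ge\alpha_0}\frac{\|u\|^2+\|u'\|^2}{v}<\infty.
\label{test}
\end{equation}

Use the cutoff $K_\epsilon=(K^{-1}+\epsilon v^{-2})^{-1}$ with $\epsilon\le1$. Condition \eqref{slow} is preserved under sums and, with a larger constant, under inversion. Writing $\varrho=K/v^2$, we also have $K_\epsilon\ge v^2/(c+1)$ and
\[
(K_\epsilon/v^2)'=(1+\epsilon\varrho)^{-1}\varrho'\,(1+\epsilon\varrho)^{-1}\le c.
\]
So the hypotheses hold uniformly in $\epsilon$, and we drop the subscript. Take $m=0$, so that $\nu\le C/v$ and $\Omega\ge1$ for large $\alpha_1$. Solve
\[
u'=p-\gamma u,\qquad p'=-Ku-\gamma p,\qquad \gamma=\mu v\,\Omega^{-1},
\]
with $u=y_0$ and $p=y_1+\gamma y_0$ at $\alpha_0$. By \eqref{small}, $\|\gamma\|+\|\gamma'\|\le C\mu$. The identity \eqref{identity} becomes
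\[
\widetilde\N'=\re\ip{u}{Rw}-2\mu v\big(\|u\|^2+\|w\|^2\big)-\re\ip{\gamma u}{Zw}-\re\ip{Zu}{\gamma w}.
\]
The last two terms are at most $C\mu\|u\|\|w\|$. For large $\alpha_1$ we therefore have $\frac12\N_\Omega\le\widetilde\N\le2\N_\Omega$ and
\[
\widetilde\N'\le Cv^{-1/2}\widetilde\N-\mu v\big(\|u\|^2+\|w\|^2\big).
\]
As $v^{-1/2}$ is integrable,
\begin{equation}
\sup_{\alpha\ge\alpha_0}\N_\Omega(u,p)+\int_{\alpha_0}^\infty\mu v\big(\|u\|^2+\|w\|^2\big)d\alpha\le C\N_\Omega(y).
\label{damped}
\end{equation}
The source is $f=u''+Ku=-2\mu vw+(\gamma^2-\gamma')u$, so $\|f\|\le C\mu v(\|u\|+\|w\|)$. This proves the first bound in \eqref{test}.

For the second, let $E=\|p\|^2+\ip{u}{Ku}+3\re\ip{u}{p}$. Then
\[
E'=\ip{u}{K'u}-2\ip{p}{\gamma p}-2\ip{u}{\gamma Ku}+3\|p\|^2-3\ip{u}{Ku}-6\mu v\re\ip{u}{w}.
\]
Drop the two non-positive terms containing $\gamma$ and use \eqref{NEC}. The result is
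\[
(E/v)'\le cv\|u\|^2+6\|u\|\|w\|+9|\ip{u}{p}|/v\le cv\|u\|^2+C\N_\Omega/v.
\]
By \eqref{damped} the right side is integrable, and $\ip{u}{p}$ and $\|u\|$ are bounded. Hence $\|p\|^2/v$ is bounded uniformly in $\epsilon$, and so is $\|u'\|^2/v$. Removing the cutoff proves \eqref{test}.

Now let $I$ be the integral in \eqref{B}, which we may assume finite. Apply Green's formula to $\psi$ and $\theta u$, where $\theta$ falls smoothly from $1$ to $0$ over $[\alpha_0,\alpha_0+\ell]$. The additional source obeys $\int v^{-1}\|2\theta'u'+\theta''u\|^2d\alpha=O(1/\ell)$ by the second bound in \eqref{test}. Letting $\ell\to\infty$ and using the first bound gives
\[
|\sigma(y,\vec\psi(\alpha_0))|=\Big|\int_{\alpha_0}^\infty\big(\ip{u}{g}-\ip{f}{\psi}\big)d\alpha\Big|\le C\,\N_{\sqrt K}(y)^{1/2}I^{1/2}.
\]
The norm $\N_{\sqrt K}^{1/2}$ is its own dual under $\sigma$, so \eqref{B} follows.

The operator $L$ need not be positive, because the universe may recollapse. Estimate B nevertheless controls the general case.

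\begin{claim}{Estimate C}
For each $\alpha$, the map $\psi\mapsto\vec\psi(\alpha)$ is bounded from $D(H_{\max})$ to $\K$. For $\psi_1,\psi_2\in D(H_{\max})$, the flux $\sigma(\vec\psi_1,\vec\psi_2)$ tends to zero as $\alpha\to+\infty$.
\end{claim}

For $\alpha\ge0$, choose $c_1>1$ such that $L_+=L+c_1v^2\ge L_0+v^2$. Then $L_+$ obeys \eqref{slow}. Put $J=L_+^{-1}$ and $G=v^2J\le1$. The first two derivatives of $J$ have the form $J^{1/2}BJ^{1/2}$ with $B$ uniformly bounded, and likewise for $G$. For $\psi\in D(H_{\max})$ write $f=P\psi$ and $w=J^{1/2}\psi'$. We have
\[
\big(v\re\ip{\psi}{J\psi'}\big)'=v\|w\|^2+v\re\ip{\psi}{Jf-(1-c_1G)\psi+(3J+J')\psi'},
\]
first for regular solutions and then by taking limits. The last term is bounded in absolute value by $C(v\|\psi\|^2+\|f\|^2/v+\|\psi\|\|w\|)$, and $v|\ip{\psi}{J\psi'}|\le\|\psi\|\|w\|$. Integrate against $\theta^2$, where $0\le\theta\le1$ has compact support in $(0,\infty)$ and $|\theta'|\le2$. Absorbing the terms linear in $\|w\|$ gives
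\begin{equation}
\int_1^\infty v\|w\|^2d\alpha\le C\gn{\psi}^2.
\label{w}
\end{equation}

We now split $\psi$ into parts of high and low energy density. Choose smooth functions $k,\chi:[0,1]\to[0,1]$ with $k\chi=0$, such that $\chi=1$ near $0$ and $k=1$ on $[1/(2c_1),1]$. For any smooth $F$, the first two derivatives of $F(G)$ are uniformly bounded, as one sees by writing $F(G)=\int\hat F(t)e^{itG}dt$ and differentiating with Duhamel's formula. The family
\[
K=L+c_1v^2k(G)
\]
therefore obeys $\frac12L_+\le K\le L_+$ and the hypotheses of Estimate B.

Write $\chi$ for $\chi(G)$. We have $1-\chi=GF(G)G$ with $F$ smooth. So $1-\chi$ is a $C^2$ family of maps $\h_{-1}\to\h_1$, and $\|\chi'\psi'\|\le C\|G^{1/2}\psi'\|=Cv\|w\|$. The high density part $\varphi=\chi\psi$ is then a weak solution of
\[
\varphi''+K\varphi=\chi f+2\chi'\psi'+\chi''\psi.
\]
By \eqref{w} and Estimate B with $\mu=1$, the quantity $\N_{\sqrt K}(\vec\varphi(\alpha))$ is finite for large $\alpha$ and tends to zero. On the range of $1-\chi$ we have $L_+\le Cv^2$, so the low density part obeys
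\[
\N_{\sqrt K}(\vec\psi-\vec\varphi)\le Cv\big(\|\psi\|^2+\|w\|^2\big),
\]
which is integrable in $\alpha$. Thus $\vec\psi(\alpha)\in\K$. The map to $\K$ is bounded by the closed graph theorem, since it is bounded into $\K_-$. Finally, $|\sigma(\vec\psi_1,\vec\psi_2)|\le\N_{\sqrt K}(\vec\psi_1)+\N_{\sqrt K}(\vec\psi_2)$ tends to zero along a sequence. The flux has a limit by \eqref{Green}, so that limit is zero.

\section{Hamiltonian Construction}
\label{sec:Hamiltonian}

We can now say what a boundary condition at the big bang is. For $\psi\in D(H_{\max})$ and $y\in\K$, define
\begin{equation}
\Gamma\psi=\lim_{\alpha\to-\infty}\UU(0,\alpha)\,\vec\psi(\alpha),\qquad
c_\pm(y)=\omega^{1/2}y_0\pm i\,\omega^{-1/2}y_1.
\label{Gamma}
\end{equation}
Thus $\Gamma\psi$ labels the Wheeler-DeWitt solution that $\psi$ approaches as the volume goes to zero.

\begin{claim}{Result 1}
The limit in \eqref{Gamma} exists in $\K$. The map $\Gamma:D(H_{\max})\to\K$ is bounded and onto, its kernel is $D(H_{\min})$, and
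\begin{equation}
\ip{\psi_1}{H\psi_2}_\HH-\ip{H\psi_1}{\psi_2}_\HH=-\sigma(\Gamma\psi_1,\Gamma\psi_2).
\label{boundary}
\end{equation}
The self-adjoint extensions of $H_{\min}$ are in one-to-one correspondence with the unitary operators $W$ on $\h$. The extension $H_W$ is the restriction of $H_{\max}$ to the states that obey
\begin{equation}
c_+(\Gamma\psi)=W\,c_-(\Gamma\psi).
\label{BC}
\end{equation}
\end{claim}

By Estimate C, $y(\alpha)=\UU(0,\alpha)\vec\psi(\alpha)$ lies in $\K$. For $x\in\K$ and $\beta<\alpha\le0$, Green's formula and Estimate A give
\[
|\sigma(x,y(\alpha)-y(\beta))|=\Big|\int_\beta^\alpha\ip{s_x}{P\psi}\Big|\le C\|x\|_\K\Big(\int_\beta^\alpha v\|H\psi\|^2\Big)^{1/2}.
\]
So $y(\alpha)$ converges in norm and $\Gamma$ is bounded. Since $\UU$ preserves $\sigma$, the flux at $\alpha=-\infty$ is $\sigma(\Gamma\psi_1,\Gamma\psi_2)$. The flux at $+\infty$ vanishes by Estimate C. This proves \eqref{boundary}.

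For $y\in\K_+$ we have $\Gamma(\theta_0s_y)=y$, so $\Gamma$ has dense range. As $H_{\min}=H_{\max}^*$, a state $\psi_2$ lies in $D(H_{\min})$ exactly when \eqref{boundary} vanishes for all $\psi_1$. That happens exactly when $\Gamma\psi_2=0$.

To see that the range is closed, recall von Neumann's decomposition \cite[\S X.1]{RS}. The complement of $D(H_{\min})$ in the graph inner product consists of the sums $\psi=\psi_++\psi_-$ with $H_{\max}\psi_\pm=\pm i\psi_\pm$. The state $\tilde\psi=\psi_+-\psi_-$ has the same graph norm as $\psi$. For the pair $\tilde\psi,\psi$, the left side of \eqref{boundary} equals $i\gn{\psi}^2$. Hence $\gn{\psi}^2\le C\gn{\psi}\|\Gamma\psi\|_\K$. So $\Gamma$ is bounded below on this complement, and its range is all of $\K$.

By \eqref{boundary}, the self-adjoint extensions now correspond to the subspaces of $\K$ that equal their own $\sigma$-complement. The map $y\mapsto(c_+,c_-)$ is an isomorphism of $\K$ onto $\h\oplus\h$, and $2i\sigma(y,y)=\|c_+\|^2-\|c_-\|^2$. A closed subspace on which this form vanishes is the graph of an isometry between closed subspaces of $\h$. It equals its own complement exactly when both subspaces are all of $\h$. This proves Result 1.

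For any lapse $N(t)$, the transition amplitudes sought in \cite{BKMR} are therefore the matrix elements of
\[
T_W(t_2;t_1)=\exp\Big(-iH_W\int_{t_1}^{t_2}N\,dt\Big).
\]
Each $T_W$ is unitary and invariant under reparameterizations of $t$, and different choices of $W$ give different evolutions. Fixing the gauge and the ordering thus leaves exactly one further input to be supplied, the operator $W$.

\section{Time Evolution}
\label{sec:evolution}

Which predictions hold whatever $W$ is? Set $N=1$ and write $\langle\,\cdot\,\rangle_t$ for expectation values in the normalized state $e^{-itH_W}\psi$.

\begin{claim}{Result 2}
For $0<s<1-2\kappa/3$ there is a constant $C_s$, independent of $W$, such that for all normalized $\psi\in D(H_W)$ and all $t$,
\begin{equation}
\langle v^{-s}\rangle_t\le C_s\big(1+\langle M^2\rangle\big),\qquad
\langle v\rangle_t\ge\big[C_s\big(1+\langle M^2\rangle\big)\big]^{-1/s},
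\label{volume}
\end{equation}
where $\langle M^2\rangle=\|H_W\psi\|_\HH^2$. For every normalized $\psi\in\HH$, the probability that $v<\varepsilon$ tends to zero as $\varepsilon\to0$, uniformly in $t$. In particular $\inf_t\langle v\rangle_t>0$.
\end{claim}

Choose $\eta$ with $\kappa<\eta<\frac32(1-s)$. The Cauchy-Schwarz inequality gives $\int_{-\infty}^0\|P\psi\|\,d\alpha\le\|H\psi\|_\HH$. Estimates A and C then give $\|\psi(\alpha)\|\le Ce^{-\eta\alpha}\gn{\psi}$ for $\alpha\le0$, on all of $D(H_{\max})$. Therefore $\int v^{1-s}\|\psi\|^2d\alpha\le C_s\gn{\psi}^2$. The graph norm is conserved by $e^{-itH_W}$, which proves the first inequality. The second follows from Jensen's inequality. For a general state and any $\psi_1\in D(H_W)$,
\[
\sup_t\|1_{v<\varepsilon}\,e^{-itH_W}\psi\|_\HH\le\|\psi-\psi_1\|_\HH+C\varepsilon^{s/2}\gn{\psi_1}.
\]
The remaining claims follow because $D(H_W)$ is dense.

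Positivity of $\langle v\rangle_t$ at any one time is automatic for a normalizable state. The content of \eqref{volume} is its uniformity. The bound depends on the state only through the dust mass, however large the shear or the scalar field energy may be.

\begin{claim}{Result 3}
Suppose that $L(\alpha)\ge\delta v^2$ for some $\delta>0$ and all large $\alpha$. Then the spectrum of every $H_W$ is purely absolutely continuous and equal to $\mathbb{R}$. For every state and every $v_0$, the probability that $v<v_0$ tends to zero as $t\to\pm\infty$.
\end{claim}

Let $\lambda$ range over a compact interval $\mathcal{I}$. At large $\alpha$ the family $K=L-\lambda v$ obeys the hypotheses of Estimate B, uniformly in $\lambda$. Fix any $\alpha_0\ge\alpha_1$ and let $\Theta$ be the projection onto $\alpha\le\alpha_0$. For $g\in\HH$ and $0<\mu\le1$, put $\psi=(H_W-\lambda-i\mu)^{-1}\Theta g$. Beyond $\alpha_0$ we have $\psi''+K\psi=i\mu v\psi$. Estimate B, with this same $\mu$, gives
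\[
\|\vec\psi(\alpha_0)\|_\K^2\le C\mu\|\psi\|_\HH^2=C\,|\operatorname{Im}\ip{\psi}{\Theta g}_\HH|\le C\|\Theta\psi\|_\HH\|g\|_\HH.
\]
Estimate A gives $\|\Theta\psi\|_\HH\le C(\|\vec\psi(\alpha_0)\|_\K+\|g\|_\HH)$. Together these imply $\|\Theta\psi\|_\HH\le C\|g\|_\HH$, that is,
\begin{equation}
\sup_{\lambda\in \mathcal{I},\ 0<\mu\le1}\|\Theta(H_W-\lambda-i\mu)^{-1}\Theta\|<\infty.
\label{LAP}
\end{equation}

Let $E_{\mathcal{I}}$ be the spectral projection of $H_W$ for $\mathcal{I}$. By the theory of smooth operators \cite[Thms.~XIII.23, XIII.30]{RS}, the bound \eqref{LAP} has two consequences. The range of $E_{\mathcal{I}}\Theta$ lies in the absolutely continuous subspace, and $\int\|\Theta e^{-itH_W}E_{\mathcal{I}}\psi\|_\HH^2\,dt<\infty$ for every $\psi$. Letting $\alpha_0$ and then $\mathcal{I}$ grow, the first consequence shows that the spectrum is purely absolutely continuous. The integrand in the second is uniformly continuous in $t$, so it tends to zero. The states $E_{\mathcal{I}}\psi$ are dense, which proves the statement about probabilities.

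It remains to find the spectrum. If $H_{\max}\psi=\lambda\psi$ with $\lambda$ real, Estimate B with $g=0$ and $\mu\to0$ gives $\vec\psi(\alpha_0)=0$, and so $\psi=0$. Suppose a real $\lambda$ were outside the spectrum of $H_W$. Take $\varphi\in D(H_{\max})\setminus D(H_W)$. Then $\varphi-(H_W-\lambda)^{-1}(H_{\max}-\lambda)\varphi$ would be a non-zero eigenvector of $H_{\max}$ with eigenvalue $\lambda$. This contradiction completes the proof.

Under this hypothesis, every state arrives from infinite volume, stays away from zero volume, and leaves again. The dust mass $M=-H_W$ takes every real value, so no choice of boundary condition removes dust of negative energy.

\section{Examples}
\label{sec:examples}

Consider \eqref{classical} with any smooth $U$ and $V$ that are bounded below, with infima $U_0$ and $V_0$. Take $\h=L^2(\mathbb{R}^n)$ and
\[
L_0=-\Delta_q+e^{4\alpha}(U-U_0)+e^{6\alpha}(V-V_0),\qquad b=-U_0e^{4\alpha}-V_0e^{6\alpha}.
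\]
This $L_0$ is a sum of fixed non-negative forms with coefficients $1$, $e^{4\alpha}$ and $e^{6\alpha}$. So \eqref{DEC} holds, however fast $U$ and $V$ grow. Results 1 and 2 apply, and Result 3 applies when $V_0>0$.

In these models $H_{\min}$ is the closure of $H$ on $C_c^\infty(\mathbb{R}^{1+n})$, so our choice of $\mathcal{D}_0$ hides no boundary condition. To see this, take $\varphi\in\mathcal{D}_0$ and approximate $P\varphi$ in $L^2$ by test functions supported in a fixed interval of $\alpha$. The corresponding retarded solutions are smooth. They have compact support in $q$ by finite propagation speed, and they converge to $\varphi$ locally in $\K_+$. Multiplying by a fixed cutoff in $\alpha$, equal to $1$ near the support of $\varphi$, gives test functions that converge to $\varphi$ in the graph norm.

Isotropic universes have constant $U$. For a diagonal Bianchi class A universe with structure constants $n_i\in\{0,\pm1\}$, $U$ is a positive multiple of
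\[
\tfrac12\sum_in_i^2x_i^2-\sum_{i<j}n_in_jx_ix_j,\qquad x_i>0,\quad x_1x_2x_3=1.
\]
If some $n_i$ vanishes this is a square. Otherwise it is at least its value for the Mixmaster, where all $n_i=1$. Taking $x_3\le1$ to be the smallest $x_i$, that value is at least $\frac12(|x_1-x_2|-x_3)^2-2\sqrt{x_3}\ge-2$. All of these universes are therefore covered. So are interacting scalar fields on a finite spatial lattice coupled to a homogeneous metric, since their gradient energy is a non-negative contribution to $U$.

The example of \cite{BKMR} has $n=1$ and $U=V=0$. For $\kappa=0$, a Fourier transform in the scalar field gives $s_y=y_0\cos k\alpha+y_1k^{-1}\sin k\alpha$. If $W$ is a function of $k$, then \eqref{BC} assigns one reflection phase to each $k$. This reproduces the family found for the analogous operator in unimodular time \cite{GrybThebault,GielenMP}.

The classical limit discussed in \cite{BKMR} holds for every $W$, by a standard argument. Restore $\hbar$ and take a solution of \eqref{classical} that is non-singular on a compact time interval. For any $j$, the construction of \cite{Hepp,CR} extends an initial Gaussian of width $\hbar^{1/2}$ to a Gaussian times a polynomial, centered on this solution, that solves the Schr\"odinger equation up to $O(\hbar^{j+1})$. It uses only the Taylor coefficients of $H$ along the solution. Cutting the packet off at a fixed distance changes the error by less than any power of $\hbar$ and places it in $C_c^\infty$, where all the $H_W$ agree. By Duhamel's formula it differs from the exact evolution by $O(\hbar^j)$, uniformly in $W$. Such states therefore follow General Relativity with dust as long as the classical solution stays regular.

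Finally, models with $\h=\mathbb{C}$ show that the numerical thresholds cannot be improved. For $L=-\kappa^2$ with $\kappa<3/2$, the state $\theta_0e^{-\kappa\alpha}$ has real boundary data, so it lies in the domain of some $H_W$. It has $\langle v^{-s}\rangle=\infty$ at $s=1-2\kappa/3$, so the range of $s$ in Result 2 is optimal. For $\kappa\ge3/2$ the same function is not normalizable and Result 1 fails. For phantom matter, $L_0=v^{2+\varepsilon}$ with $\varepsilon>0$, the solutions are Bessel functions with $|\psi|^2=O(v^{-1-\varepsilon/2})$. All are normalizable at infinite volume, where a second boundary condition is then required. The constant $6$ in \eqref{DEC} is therefore optimal as well.

\section{Conclusions}
\label{sec:conclusions}

We have constructed every unitary evolution in proper time for homogeneous cosmologies that obey \eqref{DEC}. The unconstrained theory of \cite{BKMR} exists far beyond the solvable cases, but gauge fixing does not determine it. The Wheeler-DeWitt equation, which that theory discards as a condition on states, returns as the space of boundary values at the big bang. One unitary operator on the matter Hilbert space completes the definition. The lower bound on the volume and the classical limit do not depend on this operator. With positive vacuum energy, neither do the bounce and the spectrum of the dust mass.

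These results have limits. They concern the proper time clock, and other clocks can behave differently \cite{GielenMP}. They bound the volume and not the curvature, and we have seen that even $\langle1/v\rangle$ can diverge. They do not cover strongly repulsive orderings with $\kappa\ge3/2$, and they offer no principle for choosing $W$.

The main open problem is the extension to inhomogeneous metrics. Each point of space then has its own volume, and $P$ is no longer a hyperbolic operator with a single time direction. It would be interesting to learn whether spatial locality restricts the boundary condition in that setting.

\end{document}
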